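\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\Proof{\noindent{\bf Proof}\hspace{.3in}}
\def\eop{\hspace*{\fill}$\Box$ \vskip \baselineskip}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\cA{{\cal A}}
\def\cK{{\cal K}}
\def\OO{{\cal O}}
\def\mm{{\mathfrak m}}
\def\tZ{{\widetilde Z}}
\def\Van{{\rm Van}}
\def\edim{{\rm edim}\,}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{corl}[teo]{Corollary}
\newtheorem{obs}[teo]{Remark}
\newtheorem{example}[teo]{Example}

\begin{document}
\title{Map-germs whose discriminants have real vanishing homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all $\cA$-finite corank 1 germs $(\CC^n,0)\to(\CC^p,0)$, with
$n\ge p\ge3$ and $(n,p)$ nice dimensions, for which a real perturbation
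carries the whole vanishing homology of the discriminant. Besides the germs
of $\cA_e$-codimension $\le1$ there are exactly three infinite series,
attached to the Weyl groups $D_4$, $D_6$ and $E_7$. When $n\ge2p-1$, and thus
in all but sixteen of these pairs of dimensions, we show that there are no
examples of higher corank. The main step, valid in any corank, transfers
reality of the vanishing homology from the discriminant to its strata.
\end{abstract}

\section{Introduction}

This paper is about the extent to which the topology of a complex map-germ
can be seen in a real picture. Let $f:(\CC^n,0)\to(\CC^p,0)$ be $\cA$-finite,
with $n\ge p$ and $(n,p)$ in Mather's nice dimensions (\cite{mather}). That is,
$$p\le8\ \ (n=p),\qquad p\le7\ \ (n=p+1),\qquad p\le5\ \ (n=p+2),\qquad
p\le6\ \ (n\ge p+3).$$
By a theorem of Damon and Mond (\cite{DM}), the discriminant of a stable
perturbation $f_t$ is homotopy equivalent to a wedge of $\mu_\Delta(f)$ spheres
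of dimension $p-1$, and $\mu_\Delta(f)$ equals the $\cA_e$-codimension if $f$
is weighted homogeneous. Suppose that the family $f_t$ is real and that
$t\neq0$ is small and real. Then $f_t$ is a {\bf good real perturbation} if the
$(p-1)$-st Betti number of the discriminant of the real map is
$\mu_\Delta(f)$. We call a complex germ {\bf good} if some real form of it has
a good real perturbation.\\

\noindent{\bf Question}\quad Which germs are good?\\

The question goes back to Mond (\cite{mond}), and is also asked for images,
when $n<p$. Its model is the theorem of A'Campo and Gusein-Zade that real
parametrised plane curves always have good real perturbations
(\cite{acampo},\cite{gusein}). Marar and Mond (\cite{MM}) answered it for germs
$\CC^2\to\CC^3$. Breva Ribes and Gim\'enez Conejero (\cite{BG}) showed that for
a good germ of corank 1 with $n<p$, the multiple point spaces of positive
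dimension have Milnor number at most 1, and applied this to classify the
good corank 1 germs $\CC^3\to\CC^4$.

For $n\ge p\geq3$, the results we know of concern codimension 1. Cooper, Mond
and Wik Atique (\cite{CMW}) conjectured that all germs of
$\cA_e$-codimension 1 are good. This is true in corank 1
(\cite{mond} for mono-germs, \cite{CMW} for multi-germs), though not in general
(\cite{MW}). Here we make no assumption on the codimension. We prove\\

\noindent{\bf Theorem \ref{main}} Let $n\ge p\ge3$ be nice dimensions. An
$\cA$-finite germ $(\CC^n,0)\to(\CC^p,0)$ of corank 1 is good if and only if
it has $\cA_e$-codimension $\le1$, or is $\cA$-equivalent to
$(x,y,z,u,w)\mapsto(\Phi+\sum z_i^2,u,w)$, where $j\ge3$ and $\Phi$ is one of
$$\begin{array}{lll}
D_4:& x^2y-y^3+u_1x+u_2y+w^jy^2 & (p=4),\\
D_6:& x^2y-y^5+u_1x+u_2y+u_3y^2+u_4y^3+w^jy^4 & (p=6),\\
E_7:& x^3+xy^3+u_1x+u_2y+u_3y^2+u_4xy+u_5y^3+w^jy^4\quad & (p=7).
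\end{array}$$
These germs have $\cA_e$-codimension and $\mu_\Delta$ equal to $j-1$.\\

\noindent{\bf Theorem \ref{anycorank}} Let $n\ge p\ge3$ be nice dimensions. The
zero fibre of a good germ, of any corank, deforms to no singularity $D_{p+2}$
or $E_{p+2}$. If $n\ge2p-1$, every good germ has corank $\le1$.\\

Thus for mono-germs with $n\ge p\ge3$ the question is completely answered
outside the sixteen nice pairs with $n\le2p-2$. In those we answer it in
corank 1, and leave higher corank open. The three series occur because the
Weyl groups in question contain $-1$.

The examples are constructed in Section \ref{sections}. To show that there are
no others we need a substitute for the multiple point spaces used when $n<p$,
and we find it in the normalised strata of the discriminant. The ordinary
homology of the discriminant does not see most of these strata, but homology
with coefficients in a suitable local system does, and a good real
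perturbation carries this homology too. That is the subject of Section
\ref{topology}. In Section \ref{curves} we obtain from the 1-dimensional strata
an obstruction which is inherited under complex adjacency. The classification
is carried out in Sections \ref{simple} and \ref{nonsimple}.

We close the introduction with an observation of Mond (\cite{mond}; see also
\cite{BG}, Section 2.1) on isolated complete intersection singularities (ICIS).

\begin{lema}\label{icis}
Let $Y_t$ be the fibre of a real smoothing of an ICIS $Y_0$ of dimension
$d\ge1$. If $H_d(Y_t;\QQ)$ is spanned by cycles in the real locus, then $Y_0$
is smooth, or is a Morse singularity with definite quadratic form.
\end{lema}
\Proof The real locus has at least $\mu=\mu(Y_0)$ closed components, so its
total mod 2 Betti number is at least $2\mu$. By Smith's inequality it is at most
$\mu+1$. Hence $\mu\le1$. If $\mu=1$ then $Y_0$ is Morse, and the real Milnor
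fibres of an indefinite form have no closed component. \eop

\section{Sections and augmentations}\label{sections}

Throughout, $n\ge p\ge3$ are nice dimensions, $f$ is $\cA$-finite and not a
submersion, and (co)homology is rational unless we say otherwise. The
{\bf contact type} of $f$ is the ICIS $X=f^{-1}(0)$. Let $\CC^P$ be the base of
its miniversal deformation and $\Delta\subset\CC^P$ the discriminant.

A stabilisation $f_t$ of $f$ is a deformation of $X$ with parameters
$(y,t)\in\CC^p\times\CC$, so it is induced by a map $\Gamma(y,t)=\gamma_t(y)$ to
$\CC^P$. The discriminant of $f_t$ is $D_t=B\cap\gamma_t^{-1}(\Delta)$, where
$B\subset\CC^p$ is a closed Milnor ball. If $f_t$ is real, we take all of these
data to be real.

Since the dimensions are nice, $(\CC^P,\Delta)$ has a Whitney stratification
whose strata of codimension $\le p$ are the components of the sets over which
the singularities of the fibre have constant analytic type. The map $f_t$ is
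stable over $y$ if and only if $\gamma_t$ is transverse to the strata at $y$.
So $\gamma_t$ is transverse to the strata at every $(y,t)\ne(0,0)$. By Damon's
theorem (\cite{damon}), the $\cA_e$-normal space and the versal unfoldings of
$f$ are identified with the $\cK_{\Delta,e}$-normal space and the versal
deformations of $\gamma_0$.

We say that $X$ is {\bf simple} if it is a hypersurface singularity $A_k$, $D_k$
or $E_k$. In this case let $W$ be the Weyl group, acting on
$V=V_\RR\otimes\CC$. We use the following standard facts
(\cite{AGV},\cite{slodowy}). As a graded space $\CC^P=V/W$, and $\Delta$ is the
image of the mirrors under $\pi:V\to V/W$. The singularities of the fibre
over $\pi(x)$ are given by the stabiliser of $x$. Thus the closures of strata
are the images of the {\bf flats}, that is, of the intersections $\Lambda$ of
mirrors. The normalisation of $\pi(\Lambda)$ is $\Lambda/N$, where $N$ is the
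group induced on $\Lambda$ by its setwise stabiliser. For a suitable real form
of $X$ the identification $\CC^P=V/W$ is real (\cite{looijenga}).

Germs of type $A_1$ are stable, so let $k\ge2$. As coordinates on $V/W$ we take
basic invariants $(q,u)$, where $q=\sum x_i^2$ and $u=(u_0,\ldots,u_{k-2})$
consists of those of degree $>2$. For a function germ $h:(\CC^m,0)\to(\CC,0)$,
$m=p-k+1\ge0$, let $f_{X,h}$ be the germ induced by
$$\gamma(u,w)=(h(w),u).$$
Explicitly, let $\varphi$ be a weighted homogeneous equation of $X$, and let
$1,\varphi_1,\ldots,\varphi_{k-1}$ be a homogeneous basis of its Jacobian
algebra, with $\varphi_{k-1}$ of highest weight and suitably scaled. Then
$$f_{X,h}=\Big(\varphi+\sum_{i=1}^{k-2}u_i\varphi_i+h(w)\varphi_{k-1},\
u_1,\ldots,u_{k-2},\ w\Big).$$
For $h=\sum w_i^2$ this is an iterated augmentation in the sense of \cite{CMW};
for general $h$ it is an augmentation in the sense of \cite{houston}.

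The vector fields tangent to $\Delta$ are generated by the gradients of the
basic invariants $a$, and $dq({\rm grad}\,a)=2\deg(a)\,a$. Hence the
$\cK_{\Delta,e}$-normal space of $\gamma$ is
\begin{equation}\label{normal}
\OO_m/(h,\partial h/\partial w_1,\ldots,\partial h/\partial w_m).
\end{equation}
The first part of the next result is contained in \cite{mond}.

\begin{prop}\label{exist}
\begin{enumerate}
\item If $m=0$ or $h$ is Morse, then $f_{X,h}$ has $\cA_e$-codimension 1 and is
good.
\item If $m=1$, $h=w^j$ and $-1\in W$, then $f_{X,h}$ has $\cA_e$-codimension
$j-1$ and is good.
\end{enumerate}
\end{prop}
\Proof The codimensions are given by (\ref{normal}). They equal $\mu_\Delta$,
by weighted homogeneity. Let $C\subset V_\RR$ be an open Weyl chamber. Then
$\pi(C)$ is open in $\RR^k$, and $q$ is non-negative and proper on its closure.
Its boundary lies in the discriminant of the real deformation: over a general
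boundary point there is just one singular point, which must be real.

In (1) take $\gamma_t=(t-\sum w_i^2,u)$ with $t>0$. This is transverse to the
strata, since $q$ is non-degenerate on every flat. The set
$\RR^p\cap\gamma_t^{-1}(\pi(C))$ is non-empty, open and bounded, shrinks to $0$
with $t$, and has its boundary in the real discriminant.

In (2) all the degrees of $W$ are even. So $\pi(\sqrt{-1}\,C)$ also lies in
$\RR^k$, and has the same properties with $-q$ in place of $q$. Take
$\gamma_t=(\prod_{i=1}^j(w-it),u)$, which is again transverse. Between each two
consecutive roots of the product, the preimage of $\pi(C)$ or of
$\pi(\sqrt{-1}\,C)$ is a bounded open set of the same kind. This gives $j-1$
disjoint such sets.

In both cases Alexander duality shows that the real discriminant has
$(p-1)$-st Betti number at least $\mu_\Delta$. It cannot be greater; see the
proof of \ref{chambers}. \eop

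We call a germ of simple contact type {\bf regular} if
$u\circ\gamma_0:\CC^p\to\CC^{k-1}$ is a submersion.

\begin{lema}\label{form}
If $f$ is regular and unstable, then $\gamma_0$ is $\cK_\Delta$-equivalent to
$(h(w),u)$, and $f$ is $\cA$-equivalent to $f_{X,h}$, for some $h\in\mm^2$.
\end{lema}
\Proof In suitable coordinates $\gamma_0=(H(u,w),u)$. Using the $\CC^*$-action
on $V/W$ we may replace $H$ by $H_s=s^{-2}H(s\cdot u,s^3w)$, for any $s\ne0$. As
the $u_i$ have degree $>2$, this family extends by $H_0=0$. It is therefore a
deformation of $u\mapsto(0,u)$ with parameters $(s,w)$. By (\ref{normal}) the
deformation $u\mapsto(\lambda,u)$ is versal, so ours is induced from it by a
function $\lambda(s,w)$. Take $h=\lambda(s,\cdot)$ for a small $s\ne0$. The base
points correspond, because $\{0\}$ is a stratum. Since $f$ is unstable,
$h\in\mm^2$. \eop

\section{Topology}\label{topology}

From now until the end of Section \ref{nonsimple}, {\em $f_t$ is a good real
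perturbation of $f$}. We write $B_\RR=B\cap\RR^p$, and $j$ for the inclusion of
$\CC^P\setminus\Delta$ in $\CC^P$. For a complex of sheaves $S$ on $\CC^P$ we
abbreviate $H^*(B,\gamma_t^*S)$ to $H^*(B,S)$, and similarly for $B_\RR$.
The first lemma is the Morse-theoretic argument of \cite{mond}, with
coefficients.

\begin{lema}\label{chambers}
For every local system $L$ on $\CC^P\setminus\Delta$, the restriction map
$H^p(B,j_!L)\to H^p(B_\RR,j_!L)$ is injective.
\end{lema}
\Proof Let $G$ be the composite of $\gamma_t$ with a real reduced equation of
$\Delta$. By \cite{siersma} and \cite{DM}, the critical points of $G$ in
$B\setminus D_t$ are isolated, their Milnor numbers add up to $\mu_\Delta$, and
$\partial B$ makes no contribution to the Morse theory of $|G|$.

By Alexander duality, the $(p-1)$-st Betti number of the real discriminant is
the number of bounded components of its complement. Each of these contains a
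non-zero local maximum of $|G|$ on $B_\RR$, and so a critical point of $G$. As
$f_t$ is good, these maxima account for all of the critical points, and are
non-degenerate. Each has index $p$ for $|G|$ on $B$, and its descending disc
lies in $B_\RR$. Hence $B$ is obtained from a regular neighbourhood of $D_t$ by
attaching $p$-handles with real cores. A class in $H^p(B,j_!L)$ is determined by
its values on these cores. \eop

An {\bf ADE stratum} is one over which all singular points of the fibre are
simple. Let $Z$ be an ADE stratum of codimension $c$, $1\le c\le p$, and let
$\nu:\tZ\to\overline Z$ be the normalisation of its closure. Put $d=p-c$ and
$$Y_t=\{(y,z)\in B\times\tZ:\gamma_t(y)=\nu(z)\}.$$
This has dimension $d$. Let $Y_t'\subset Y_t$ be the part lying over
$\overline Z\setminus Z$. We call $Z$ {\bf real} if it is invariant under
complex conjugation, which then acts on $Y_t$. A stratum which is not real has
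no real points.

Let $A$ be the constant sheaf $\QQ_Z$ extended by zero, and let $I$ be the
intersection complex of $\overline Z$, indexed so that $I|_Z=\QQ_Z$. For
perverse sheaves and vanishing cycles we refer to \cite{BBD} and \cite{dimca}.

\begin{lema}\label{morphism}
There are a local system $L$ of finite rank and a morphism
$\alpha:A\to j_!L[c]$ which is non-zero on a neighbourhood of each point of $Z$.
If $X$ is simple, $\alpha[P-c]$ is a monomorphism of perverse sheaves.
\end{lema}
\Proof Let $E$ be the local system of finite sets
$H_{n-p}(\mbox{fibre};\ZZ/2)$ on $\CC^P\setminus\Delta$, and let
$L=\bigwedge^c\QQ^E$. It has a natural inner product.

A normal slice to $Z$ at $a$ has the form $V_a/W_a$, where $W_a$ is a product
of Weyl groups, of rank $c$. Let $M\subset V_a$ be the complement of the
mirrors. Picard--Lefschetz transformations have square 1 modulo 2, so $E$ and
$L$ become constant on $M$; call their fibres $E_a$ and $L_a$. Each mirror
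determines an element of $E_a$, its vanishing cycle. Distinct mirrors give
distinct elements. For the mod 2 homology of the local Milnor fibres injects
into that of the whole fibre, and distinct positive roots are distinct modulo
twice the root lattice.

The meridians of the mirrors are a basis of $H_1(M)$, so we obtain
$H_1(M)\subset\QQ^{E_a}$. The ring $H^*(M)$ is generated in degree 1, and
$H^c(M)\ne0$ (\cite{brieskorn}). Hence there are $W_a$-equivariant inclusions
$$0\ne H_c(M)\subset{\textstyle\bigwedge^c}H_1(M)\subset L_a.$$
By means of the inner product, the composite inclusion is a non-zero element
$$\sigma_a\in(H_c(M)\otimes L_a)^{W_a}=H_c(M/W_a;L).$$
The covering $M\to M/W_a$ is intrinsic, being the one defined by the squares of
the meridians. So $\sigma_a$ involves no choices, and is invariant under
monodromy along $Z$.

Let $i$ be the inclusion of $Z$. The stalk at $a$ of the $r$-th cohomology sheaf
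of $i^!j_!L$ is the compactly supported cohomology of $(M/W_a,L)$ in degree
$r$, that is, $H_{2c-r}(M/W_a;L)$. It vanishes for $r<c$, as $M/W_a$ is affine.
So $\sigma$ defines a morphism $\QQ_Z\to i^!j_!L[c]$, and we let $\alpha$ be its
adjoint.

Now suppose that $X$ is simple. As $\pi:V\to V/W$ is finite, it is enough to
prove the last statement for $\pi^*\alpha$, and then to push forward and take
invariants. We have $\pi^*A=\bigoplus A_\Lambda$, summed over the flats $\Lambda$
with image $\overline Z$, where $A_\Lambda$ is the extension by zero of $\QQ$
from the open part of $\Lambda$. Also $\pi^*j_!L[c]=J_0\otimes L_0$, where $J_0$
is the extension by zero of $\QQ[c]$ from the complement of the mirrors. The
morphism takes $A_\Lambda$ to $J_0\otimes L_\Lambda$, where
$L_\Lambda\subset L_0$ is spanned by the wedges of $c$ mirrors whose
intersection is $\Lambda$. The $L_\Lambda$ are linearly independent, so we may
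treat each $\Lambda$ separately.

Let $\Omega$ be the complement of the mirrors not containing $\Lambda$. On
$\Omega$, the perverse sheaf $A_\Lambda[P-c]$ is irreducible and the morphism is
non-zero, hence injective. Both $A_\Lambda$ and $J_0$ are extensions by zero from
$\Omega$, and extension by zero across a hypersurface is exact on perverse
sheaves. \eop

When $d=1$, transversality implies that $Y_t$ is a smooth curve mapping to the
smooth part of $\tZ$, and that $H^1(B,I)=H^1(Y_t)$. In this case we put
$\beta(Z)=\dim H^1(I)_0$, and let
$$\Van_t\subset H_1(Y_t)$$
be the annihilator of the image of the specialisation map
$H^1(I)_0\to H^1(Y_t)$. It has codimension at most $\beta(Z)$. By the
decomposition theorem, $\beta(Z)$ is at most the first Betti number of the fibre
over $0$ of any resolution of $\overline Z$.

\begin{teo}\label{strata}
Let $f$, of any corank, have the good real perturbation $f_t$, and let $Z$ be an
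ADE stratum.
\begin{enumerate}
\item If $X$ is simple, and $Z\ne\{0\}$ or $d\ge1$, then $H_d(Y_t,Y_t')$ is
spanned by real chains.
\item If $X$ is simple and $d\ge1$, then $H_d(Y_t)$ is spanned by real cycles.
\item If $d=1$, then every class in $\Van_t$ is fixed by complex conjugation.
\end{enumerate}
In each case the group in question is zero unless $Z$ is real.
\end{teo}
\Proof Write $J=j_!L[c]$, so that $J[P-c]$ is perverse. Let $A'[P-c]$ be the
image in $J[P-c]$ of ${}^pH^0(A[P-c])$, and $Q[P-c]$ the cokernel. Since $\alpha$
is non-zero along $Z$, the natural morphism $A\to I$ factors through $A'$. If $X$
is simple then $A'=A$.

We claim that the specialisation map
\begin{equation}\label{onto}
H^{d-1}(Q)_0\to H^{d-1}(B,Q)
\end{equation}
is onto. The map $\Gamma$ is the composite of its graph embedding, which has
codimension $P$, and a projection with fibre $\CC^{p+1}$. Hence $\Gamma^*Q[d+1]$
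lies in ${}^pD^{\ge0}$. As the shifted vanishing cycle functor $\phi_t[-1]$ is
exact for the perverse $t$-structure, so does $\phi_t(\Gamma^*Q)[d]$. This
complex is supported at the origin, because $\gamma_0$ is transverse to the
strata elsewhere. Therefore $\phi_t(\Gamma^*Q)$ has no cohomology in degrees
$<d$, which proves the claim.

By (\ref{onto}) and the triangle $A'\to J\to Q$, the kernel of
$H^d(B,A')\to H^d(B,J)$ lies in the image of $H^d(A')_0$. Now let
$$e\in H^d(B,A)=H^d(Y_t,Y_t')$$
restrict to zero on $B_\RR$. Its image in $H^d(B,J)=H^p(B,j_!L)$ also restricts
to zero, and so vanishes by \ref{chambers}. Thus the image of $e$ in $H^d(B,A')$
comes from $H^d(A')_0$.

In case (1) this stalk is zero, so $e=0$. Dualising gives (1). In case (3) the
image of $e$ in $H^1(Y_t)$ comes from $H^1(I)_0$, so $e$ annihilates $\Van_t$.
Dually, the image of $\Van_t$ under the injection $H_1(Y_t)\to H_1(Y_t,Y_t')$
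consists of classes of real chains. This gives (3).

For (2), note that $H_d(Y_t')=0$, since $Y_t'$ is Stein of dimension $d-1$. So
$H_d(Y_t)$ injects into $H_d(Y_t,Y_t')$. Represent a class in its image by a
subanalytic real chain $\rho$. Then $\partial\rho$ bounds in $Y_t'$, and so every
holomorphic $(d-1)$-form has integral zero over $\partial\rho$. Embed $Y_t$ in
an affine space, compatibly with conjugation. By Weierstrass approximation on
the real affine space, every smooth form has integral zero over $\partial\rho$.
Hence $\partial\rho=0$.

If $Z$ is not real there are no non-zero real chains in the relative group, and
the last statement follows. \eop

\begin{corl}\label{morse}
If $X$ is simple, $d\ge1$ and $\tZ$ is smooth, then either $Y_0$ is smooth, or
$Z$ is real and $Y_0$ is a definite Morse singularity.
\end{corl}
\Proof By transversality $Y_0$ is an ICIS with Milnor fibre $Y_t$. Apply
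\ref{strata}(2) and \ref{icis}. \eop

\begin{obs}\label{hessian}{\em
Let $z\in\tZ$ and $\gamma:(\CC^p,0)\to(\CC^P,\nu(z))$. The fibre product $Y$ of
$\gamma$ and $\nu$ is defined in $\CC^p\times\tZ$ by the $P$ equations
$\nu-\gamma=0$. Its Zariski tangent space contains
$$K=\ker d\nu_z.$$
Suppose that $\tZ$ is smooth at $z$, that $\dim Y=d$, and that $\xi\ne0$ is a
linear form on $\CC^P$ for which $\xi\circ\gamma$ and $\xi\circ\nu$ both have
zero differential. Then $Y$ is singular. If it is Morse, the other $P-1$
equations have independent differentials, and so the quadratic form of $Y$
restricts on $K$ to the quadratic part of $\xi\circ\nu$.}
\end{obs}

\section{Curves}\label{curves}

In this section $Z$ is an ADE stratum of codimension $p-1$. Let
$a\in\overline Z$ be close to $0$, possibly equal to it, and not necessarily
real. Let $z\in\tZ$ lie over $a$, and assume that $\tZ$ is Cohen--Macaulay at
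$z$. The map $\gamma_0+a$ is transverse to the strata near $\partial B$, and
hence outside a finite set. So the germ $C$ at $(0,z)$ of its fibre product with
$\nu$ is a generically reduced curve, cut out by a regular sequence. It is
therefore reduced.

By \cite{BuG}, a smoothing of a reduced curve with $r$ branches is connected,
with first Betti number $\mu=2\delta-r+1$ and genus $\delta-r+1$. Thus
\begin{equation}\label{edim}
\mu(C)\ \ge\ \delta(C)\ \ge\ \edim C-1\ \ge\ \edim(\tZ,z)-\dim\tZ,
\end{equation}
where edim is the embedding dimension. The genus is zero only for the union of
the coordinate axes in $\CC^r$, which is a complete intersection only if
$r\le2$.

\begin{lema}\label{curvelemma}
\begin{enumerate}
\item $\mu(C)\le2\beta(Z)+1$.
\item If $(\tZ,z)$ is smooth, or is both a hypersurface and a quotient
singularity, then $C$ is smooth or a node.
\end{enumerate}
\end{lema}
\Proof The small $(s,b)\in\CC\times\CC^P$ for which $\gamma_s+b$ is transverse to
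the strata form a connected set. Over it the curves $Y_{s,b}$ form a bundle of
surfaces with boundary, and the subspaces $\Van_{s,b}$ form a local system. For
$(s,b)$ near $(0,a)$, $Y_{s,b}$ contains a smoothing $M$ of $C$. By the maximum
principle every component of $Y_{s,b}\setminus M$ reaches the boundary, so
$H_1(M)$ injects into $H_1(Y_{s,b})$.

(1) It follows that some component $S$ of $Y_t$ has $b_1(S)\ge\mu(C)$. If
conjugation does not preserve $S$, then $\Van_t\cap H_1(S)=0$ by
\ref{strata}(3), and $b_1(S)\le\beta(Z)$. Otherwise let $S$ have genus $g$ and
$r$ boundary circles. As conjugation reverses orientation, its
$(-1)$-eigenspace on $H_1(S)$ has dimension at least
$g+r/2-1=(b_1(S)-1)/2$. This eigenspace meets $\Van_t$ in $0$, so its dimension
is at most $\beta(Z)$.

(2) A small neighbourhood of $z$ is a contractible rational homology manifold,
so has no intersection cohomology in degree 1. Hence
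$H_1(M)\subset\Van_{s,b}$. The intersection form vanishes on $\Van_t$, since
conjugation changes its sign and fixes $\Van_t$ pointwise. So $M$ has genus 0.
As $C$ is a complete intersection, it is smooth or a node. \eop

We will need the following entries from Howlett's tables (\cite{howlett}). In
each, $N$ acts on the flat $\Lambda$ as a reflection group. We give the type of
the pointwise stabiliser of $\Lambda$, and the degrees of the coordinates on
$\Lambda/N$.
$$\begin{array}{c|l|ll|ll}
W&\mbox{degrees of }W&\multicolumn{2}{c|}{\dim\Lambda=3}&
\multicolumn{2}{c}{\dim\Lambda=2}\\ \hline
E_6&2,5,6,8,9,12&A_2A_1&(1,2,3)&A_4&(1,2)\\
E_7&2,6,8,10,12,14,18&A_2A_1^2&(2,2,2)&D_5&(2,2)\\
E_8&2,8,12,14,18,20,24,30&A_3A_1^2&(2,2,4)&A_6&(2,2)
\end{array}$$

\begin{prop}\label{adjacent}
$X$ neither is, nor deforms to, a singularity $D_k$ or $E_k$ with $k\ge p+2$.
\end{prop}
\Proof As $D_k$ and $E_k$ deform to $D_{k-1}$, we may take $k=p+2\ge5$. Suppose
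that the fibre over $a$ has this singularity; by openness of versality we may
assume that it has no other. Near $a$ the base is the product of $V/W$ and a
smooth factor, which we can project away without changing the curves $C$. In
each case we give a 3-dimensional flat for which $\tZ=\Lambda/N$ is smooth or a
hypersurface, and $\dim K\ge2$. By \ref{curvelemma}(2), $C$ must then be a node
with tangent plane $K$. We show that it is not.

For $E_k$, take the flat in the table. The invariants $u$ have no linear part on
$\Lambda/N$, so $K$ is the kernel of $dq$. There are $p+1$ of them, so some
non-zero linear combination $\xi$ of them has zero differential on $\CC^p$ too.
Let $e$ be the least degree of a coordinate on $\Lambda/N$. Then $K$ contains a
non-zero vector of degree $e$. No degree of $W$ greater than 2 is the sum of $e$
and the degree of a coordinate, so this vector is in the radical of the
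quadratic part of $\xi\circ\nu$. By \ref{hessian}, $C$ is not a node.

For $D_k$ with $k$ odd, take $\Lambda=\{(x,\ldots,x,y_1,y_2)\}$. The invariants of
$N$ are generated by
$$v=x^2,\quad e_1=y_1^2+y_2^2,\quad e_2=y_1^2y_2^2,\quad s=xy_1y_2,
\qquad\mbox{with}\quad s^2=ve_2.$$
Only the basic invariants of degrees 2 and 4 have linear parts in these, and
$K=\{(k-2)v+e_1=e_2=0\}$. The equation $s^2-ve_2$ of $C$ restricts to a form of
rank 1 on $K$, so $C$ is not a node.

For $D_k$ with $k$ even, take $\Lambda=\{(x,\ldots,x,y,y,v)\}$. The invariants of
$N$ are generated by $x^2,xv,v^2,y^2$, with one relation. They all have degree
2, so $\dim K=3$. \eop

\section{Germs of simple contact type}\label{simple}

In this section $X$ is simple and $f$ is unstable. We take the real miniversal
deformation of $X$ to be weighted homogeneous. Conjugation then preserves the
grading of $V/W$, though it need not be the standard conjugation.

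\begin{prop}\label{regular}
$f$ is regular.
\end{prop}
\Proof If not, there is a non-zero linear combination $\xi$ of basic invariants
of degree $>2$ with $d(\xi\circ\gamma_0)=0$ at $0$. Let $\Lambda$ be a flat of
codimension between 1 and $p-1$ such that $\Lambda/N$ is smooth and
$\xi\circ\nu\in\mm^2$. By \ref{morse} and \ref{hessian},
\begin{quote}
$(*)$ the stratum of $\Lambda$ is real, and the quadratic part of $\xi\circ\nu$
on $K$ is a non-zero multiple of a definite real form.
\end{quote}
The graded pieces of $K$ are real subspaces, so the form cannot vanish on any
non-zero one. Hence $(*)$ fails if $\Lambda/N$ has a coordinate of degree 1. It
also fails if $\Lambda/N$ has degrees $(2,2)$ and 4 is not a degree of $W$.\\

\noindent{\bf Case 1:} $k\ge p+2$. By \ref{adjacent}, $X=A_k$. The annihilator of
the image of $d\gamma_0$ has dimension at least $k-p$, and only $k-p-1$ basic
invariants have degree $\le k-p$. So we can choose $\xi$ to involve only those of
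degree $>k-p$. Take the flat on which the $k+1$ coordinates are equal in blocks
of sizes $(p-1,2,1,\ldots,1)$. It has codimension $p-1$, and $N$ is $S_{k-p}$, or
$S_{k-p}\times S_2$ if $p=3$. So $\Lambda/N$ is smooth, its degrees are at most
$k-p$, and one of them is 1. This contradicts $(*)$.\\

\noindent{\bf Case 2:} $k\le p+1$, and $X$ is not $D_k$ with $k$ even. For $A_2$
take a mirror, which has degree 1. Otherwise we take a plane, which has
codimension $\le p-1$. For $A_k$ use the blocks $(k-1,1,1)$, and for $D_k$ with
$k$ odd use $\{(x,\ldots,x,y)\}$; both have degrees $(1,2)$. For $E_k$ use the
table. In every case $(*)$ fails.\\

\noindent{\bf Case 3:} $k\le p+1$ and $X=D_k$ with $k$ even. We first identify the
real structure. Let $Z$ be a stratum of type $A_{k-1}$. Then $\tZ=\CC$, so $Y_t$
is the Milnor fibre of an ICIS of dimension $d=p-k+1$. If $d=0$, it is a non-empty
finite set and $Y_t'$ is empty. If $d\ge1$, then $Y_t'$ is the Milnor fibre of
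$\gamma_0^{-1}(0)$, which is singular because $f$ is unstable. In either case
$H_d(Y_t,Y_t')\ne0$, so $Z$ is real by \ref{strata}(1).

Conjugation preserves $\Delta$ and the grading, and so lifts to an antilinear
automorphism of $V$ normalising $W$. Modulo $W$ this is the composite of the
standard conjugation, a scalar and a diagram automorphism. The scalar is removed
by rescaling $V$. As $k$ is even, a non-trivial diagram automorphism moves some
stratum of type $A_{k-1}$. So we may assume that conjugation is the standard one.

Now take $\Lambda=\{(x,\ldots,x,y_1,y_2)\}$. Then $\Lambda/N$ is smooth, with real
coordinates $v=x^2$, $e=y_1^2+y_2^2$ and $s=y_1y_2$, and $K=\{(k-2)v+e=0\}$. Only
invariants of degree 4 contribute to the quadratic part of $\xi\circ\nu$. On $K$,
the sum of fourth powers is $(k-1)(k-2)v^2-2s^2$, and when $k=4$ the product of
the coordinates is $vs$. So the form in $(*)$ is
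$$\lambda\big((k-1)(k-2)v^2-2s^2\big)+\lambda'vs$$
for some $\lambda,\lambda'\in\CC$. This is never a non-zero multiple of a definite
form. \eop

\begin{teo}\label{simplecase}
$f$ is $\cA$-equivalent to one of the germs of Proposition \ref{exist}.
\end{teo}
\Proof By \ref{regular} and \ref{form}, $f$ is equivalent to $f_{X,h}$ with
$h\in\mm^2$, and we may use $(h(w),u)$ to compute the complex germs $Y_0$. If
$m=0$ there is nothing to prove. If $m\ge2$, take $Z=\{0\}$. Then $Y_0=\{h=0\}$,
so $h$ is Morse by \ref{morse}.

If $m=1$ we may take $h=w^j$. Suppose that $-1\notin W$. Then some fundamental
weight is not conjugate to its negative, and so spans a flat with $N$ trivial.
For this flat $Y_0$ is the curve $x^2=w^j$, so $j=2$ by \ref{morse}. \eop

\section{Germs of non-simple contact type}\label{nonsimple}

\begin{teo}\label{issimple}
If $f$ has corank 1, then $X$ is simple.
\end{teo}
\Proof Suppose not. Removing squares of variables does not change the stratified
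base, so we may describe $X$ by a polynomial $\varphi\in\mm^3$ in $\kappa\ge2$
variables. We write $\psi_i$ for the degree $i$ part of a polynomial $\psi$. By
Arnold's classification (\cite{AGV}) there are three possibilities:
$$\begin{array}{llll}
\kappa\ge3:&X\to P_8\to E_6\to D_5,&\mbox{and}&p\le6;\\
\kappa=2,\ \varphi_3=0:&X\to X_9\to E_7\to E_6\to D_5,&\mbox{and}&p\le7;\\
\kappa=2,\ \varphi_3\ne0:\quad&X\to J_{10}\to E_8\to E_7\to E_6\to D_5,&
\mbox{and}&p\le7.
\end{array}$$
Here an arrow means ``is or deforms to'', and the bounds on $p$ hold because
$n-p\ge\kappa-1$ and the dimensions are nice. By \ref{adjacent}, the only values
left are, respectively, $p=5,6$; $p=6,7$; and $p=7$.

To describe the strata we may use any versal deformation, as this only
introduces a smooth factor. In Cases 1--3 we use all polynomials near $\varphi$ of
some large degree. Let $S$ be the closure of the set of those with a given simple
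singularity at $0$. The map $(x,\psi)\mapsto\psi(\cdot-x)$ from $\CC^\kappa\times S$
to the closure of the corresponding stratum $Z$ is finite and generically one to
one. So up to a smooth factor, $\tZ$ is the normalisation of $S$.\\

\noindent{\bf Case 1:} $\kappa\ge3$, $p=5$. Take $Z$ of type $D_4$. Then $S$ is given
by ${\rm corank}\,\psi_2\ge2$. It is normal and Cohen--Macaulay, has codimension
3, and is defined by minors of size $\kappa-1\ge2$. Choosing a plane in
$\ker\psi_2$ gives a resolution whose central fibre is a Grassmannian, so
$\beta(Z)=0$. At $a=0$, (\ref{edim}) gives $\mu(C)\ge3$. This contradicts
\ref{curvelemma}(1).\\

\noindent{\bf Case 2:} $\kappa\ge3$, $p=6$. Take $Z$ of type $D_5$. A resolution of
$S$ consists of the triples $(\ell,\Pi,\psi)$, where $\ell\subset\Pi$ are a line
and a plane in $\CC^\kappa$, $\Pi\subset\ker\psi_2$, and $\psi_3|_\Pi$ vanishes
doubly on $\ell$. Its fibre over $\varphi$ maps onto
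$\{\varphi_3=0\}\subset\PP^{\kappa-1}$, with projective spaces as fibres. So it is
connected, and has the same first Betti number as $\{\varphi_3=0\}$. This is at
most 2 if $\kappa=3$, and is 0 if $\kappa>3$ by the Lefschetz theorem. Thus there
is only one stratum of type $D_5$, and $\beta(Z)\le2$.

Now choose $a$ of type $P_8$, and apply the same description there, with
$\kappa=3$ and $\psi_3$ a smooth cubic. Then $\ell$ is a point of the cubic,
$\Pi=\{\lambda=0\}$ is its tangent line, and $\psi_2$ is a multiple of
$\lambda^2$. The dual of the cubic has degree 6, so the resolution is a line
bundle of degree $-12$ on each curve of a family of smooth cubics. Hence near $a$,
$\tZ$ is a flat family, over a smooth base, of cones over elliptic normal curves
in $\PP^{11}$. It is Cohen--Macaulay, and (\ref{edim}) gives $\mu(C)\ge10$. But
\ref{curvelemma}(1) gives $\mu(C)\le5$.\\

\noindent{\bf Case 3:} $\kappa=2$, $\varphi_3=0$, $p=6$ or $7$. For $p=6$ take $Z$ of
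type $D_5$. Then $S$ is given by $\psi_2=0$, $\psi_3=\lambda^2\lambda'$, with
$\lambda,\lambda'$ linear. Up to a smooth factor its normalisation is the cone in
$\CC^6$ over $\PP^1\times\PP^1$, embedded by $\OO(2,1)$. For $p=7$ take $Z$ of type
$E_6$. Then $\psi_2=0$, $\psi_3=\lambda^3$, and we get the cone in $\CC^4$ over the
twisted cubic. Both cones are Cohen--Macaulay and have $\beta=0$. At $a=0$,
(\ref{edim}) gives $\mu(C)\ge2$, contradicting \ref{curvelemma}(1).\\

\noindent{\bf Case 4:} $X\to J_{10}$, $p=7$. Choose $a$ of type $J_{10}$. There we use
the 12-parameter versal family $x^3+R(y)x+T(y)$, with $\deg R\le4$ and
$\deg T\le6$, near $x^3+r_0xy^4+t_0y^6$. We parametrise a stratum of type
$D_4A_2$.

Let $\theta(v,y)=v^3+r_1vy^2+t_1y^3$, with $(r_1,t_1)$ near $(r_0,t_0)$; this has
distinct linear factors. For small $y_0,y_1\in\CC$ and a small linear form
$\lambda$, write
$$\theta(v-v_1,y-y_1)+\lambda(v-v_1,y-y_1)^2=v^3+R_1(y)v+T_1(y),$$
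where $v_1$ is chosen to remove the term in $v^2$. Put $R=(y-y_0)^2R_1$ and
$T=(y-y_0)^3T_1$. This amounts to substituting $v=x/(y-y_0)$ in a cuspidal cubic,
so the general curve obtained has one $A_2$ and one $D_4$.

The parameters $(r_1,t_1,y_0,y_1,\lambda^2)$ range over the product of $\CC^4$ and
a quadric cone in $\CC^3$. This has dimension 6, as does the stratum. The
parameters can be read off from a general $(R,T)$. Over the central polynomial
they are uniquely determined, with $y_0=y_1=\lambda=0$. So this product is the
germ of $\tZ$ at a point over $a$. It is a hypersurface and a quotient
singularity. The map $\nu$ is weighted homogeneous, with five coordinates of
weight 1 in its source and two in its target. Hence $\dim K\ge3$, contradicting
\ref{curvelemma}(2). \eop

The following adjacency is classical.

\begin{lema}\label{pencil}
An ICIS of dimension $e\ge1$ which is not a hypersurface deforms to $D_{e+3}$.
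\end{lema}
\Proof Adding linear and general quadratic terms to the equations, we deform it
to $\sum x_i^2=\sum\lambda_ix_i^2=0$, where $0\le i\le e+1$ and the $\lambda_i$
are distinct. Deform further to
$$Q_1=\sum x_i^2+c_1,\qquad Q_2=\sum\lambda_ix_i^2+2\sum_{i\ge1}b_ix_i+c_2.$$
Where $\{Q_1=0\}$ is smooth, a critical point of $Q_2$ on it is stably equivalent
to the corresponding critical point of the function $Q_2-\lambda Q_1$ of
$(x,\lambda)$. For $\lambda$ near $\lambda_0$, completing the squares in
$x_1,\ldots,x_{e+1}$ reduces this function to
$$(\lambda_0-\lambda)x_0^2+\Big(c_2-\lambda c_1+
\sum_{i\ge1}\frac{b_i^2}{\lambda-\lambda_i}\Big).$$
By partial fractions we can make the bracket equal to
$\epsilon(\lambda-\lambda_0)^{e+2}/\prod_{i\ge1}(\lambda-\lambda_i)$, for any
small $\epsilon\neq0$. This gives a singularity $D_{e+3}$ at $x_0=0$,
$\lambda=\lambda_0$. There $x_i=b_i/(\lambda_0-\lambda_i)\ne0$ for $i\ge1$, so
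$\{Q_1=0\}$ is indeed smooth. \eop

\section{Proofs of the main theorems}

\begin{teo}\label{main}
Let $n\ge p\ge3$ be nice dimensions. An $\cA$-finite germ
$f:(\CC^n,0)\to(\CC^p,0)$ of corank 1 is good if and only if it has
$\cA_e$-codimension $\le1$, or is $\cA$-equivalent to $f_{X,w^j}$, with $j\ge3$
and $(X,p)$ equal to $(D_4,4)$, $(D_6,6)$ or $(E_7,7)$.
\end{teo}
\Proof Let $f$ be good and unstable. By \ref{issimple} its contact type is simple,
so by \ref{simplecase} it is equivalent to one of the germs of \ref{exist}. If its
codimension exceeds 1, then $k=p$, $j\ge3$ and $-1\in W$. So $X$ is $E_7$, $E_8$,
or $D_k$ with $k$ even. All of these require $n>p$, and hence $p\le7$. This leaves
$D_4$, $D_6$ and $E_7$.

Conversely, the three series are good by \ref{exist}(2), and corank 1 germs of
codimension 1 are good by \cite{mond}. A stable germ of corank 1 in the nice
dimensions is a versal unfolding of a simple singularity, so it has a real form,
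and $\mu_\Delta=0$. \eop

In particular, if $n=p$, or if $p=3$ or $5$, then among unstable germs of corank 1
the existence of a good real perturbation characterises codimension 1.

\begin{teo}\label{anycorank}
Let $n\ge p\ge3$ be nice dimensions, and let $f:(\CC^n,0)\to(\CC^p,0)$ be a good
germ of any corank. Then $f^{-1}(0)$ deforms to no singularity $D_{p+2}$ or
$E_{p+2}$. If $n\ge2p-1$, then $f$ is a submersion or one of the germs of Theorem
\ref{main}.
\end{teo}
\Proof The first statement is \ref{adjacent}. If $f$ has corank $\ge2$, then by
\ref{pencil} its zero fibre deforms to $D_{n-p+3}$. By \ref{adjacent},
$n-p+3\le p+1$, that is, $n\le2p-2$. \eop

\begin{example}{\em
The hypothesis $p\ge3$ cannot be dropped. The germ $(u,x^5+ux+x^7)$ has
$\cA_e$-codimension 2 and $\mu_\Delta=3$. After rescaling, it has a perturbation
whose discriminant is close to the dual of the graph of the Chebyshev polynomial
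of degree 5. That graph has three real bitangents: two horizontal ones and one
through the origin. So the real discriminant is an arc with three double points,
and the perturbation is good.}
\end{example}

\end{document}
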